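\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\rin}{r_{\mathrm{in}}}
\newcommand{\tn}{\tilde\nu}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Fully nonlinear volume-preserving flows]{Asymptotic shape and $C^0$-stability of spheres under fully nonlinear volume-preserving curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study volume-preserving flows in $\R^{n+1}$ driven by a uniformly elliptic function of the principal curvatures, starting from an arbitrary compact set of positive volume and continued through singularities. The speed need not be variational, and neither convexity nor an area bound is assumed. We prove that a solution whose inradius stays away from zero either converges exponentially to one ball or develops at least two round bubbles with equal radii and fixed centres. This gives a sharp inradius criterion for convergence. It also shows that spheres are asymptotically stable under perturbations that are small only in $C^0$.

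The proof turns the Alexandrov reflection threshold into a strict Lyapunov function for singular solutions. Its main tool is a two-point maximum principle for bitangent spheres, with constants independent of the curvature and of the global term.
\end{abstract}

\maketitle

\section{Introduction and main results}

A volume-preserving curvature flow moves a closed hypersurface $M_t\subset\R^{n+1}$, $n\ge1$, by
\begin{equation}\label{flow}
\partial_tX=\bigl(\lambda(t)-F(A)\bigr)\nu .
\end{equation}
Here $\nu$ is the outward normal, $A$ is the Weingarten operator, and $\lambda(t)$ keeps the enclosed volume equal to $V=|B_{R_0}|$. Every disjoint union of equal balls is an equilibrium, and general solutions form singularities. One would like to know what a solution looks like for large times when nothing is assumed about its initial shape. For $F=H$ this can be studied through the decrease of area. For general $F$ there is no known energy or monotonicity formula.

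Cabezas-Rivas and Sinestrari \cite{CRS} used Alexandrov reflection to prove that spheres are stable in $C^1$ when $F=H$. They observed that closeness in $C^0$ does not rule out neckpinches. We show that reflection also controls the long-time behaviour without any smallness assumption, through singularities, and for non-variational speeds.

We assume that $F$ is an $O(n)$-invariant function on the symmetric $n\times n$ matrices, normalized by $F(0)=0$, and that for some $\theta\in(0,1]$ and $\Theta\ge0$,
\begin{align}
\theta\tr Y\le F(X+Y)-F(X)&\le\theta^{-1}\tr Y &&\text{for }Y\ge0,\label{F1}\\
F(sX)&\ge sF(X)-\Theta(1-s) &&\text{for }0\le s\le1.\label{F2}
\end{align}
Condition \eqref{F2} holds with $\Theta=0$ if $F$ is concave or homogeneous of degree one. Examples are $H$, $H+a|A|$ with $|a|<1$, and $\sum a_i\kappa_i$ with $a_i>0$, where $\kappa_1\le\dots\le\kappa_n$ are the principal curvatures. Speeds such as $H^\alpha$ or $\sigma_k$ are covered only after a truncation; see Remark~\ref{truncation}.

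Weak solutions are defined in Section~\ref{prelim} as limits of level set flows subject to the volume constraint. A weak solution consists of open sets $U_t$ and compact sets $K_t\supset U_t$ with $|U_t|\le V\le|K_t|$, and we put $M_t=K_t\setminus U_t$. Every global embedded classical solution is a weak solution. Conversely, weak solutions agree with a classical one for as long as it exists and is embedded. We write $\rin(t)$ for the inradius of $U_t$.

\begin{thm}\label{main}
Let $F$ satisfy \eqref{F1} and \eqref{F2}, and let $K_0\subset\R^{n+1}$ be a compact set of volume $V>0$. Then \eqref{flow} has a weak solution starting from $K_0$, defined for all $t\ge0$. Every weak solution stays in a bounded region and satisfies exactly one of the following.
\begin{enumerate}[\rm(a)]
\item \emph{Convergence.} There is a point $p_\infty$ such that, for large $t$, both $\partial U_t$ and $\partial K_t$ are radial graphs about $p_\infty$, and their radial functions satisfy
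\[
\|u(\cdot,t)-R_0\|_{C^{0,1}(\Sn)}\le Ce^{-\gamma t},\qquad \gamma=\gamma(n,F,R_0)>0 .
\]
\item \emph{Bubbling.} We have $\liminf_{t\to\infty}\rin(t)>0$. There are fixed points $p_1,\dots,p_N$, $N\ge2$, and a function $\delta(t)\to0$ such that, for large $t$, the balls $B_{\rin(t)-\delta(t)}(p_i)$ are pairwise disjoint and contained in $U_t$, and every point of $\partial B_{\rin(t)}(p_i)$ lies within distance $\delta(t)$ of $M_t$.
\item \emph{Collapse.} We have $\liminf_{t\to\infty}\rin(t)=0$.
\end{enumerate}
The points $p_\infty$ and $p_i$ lie in the convex hull of $K_0$. Moreover, {\rm(a)} holds if and only if
\begin{equation}\label{criterion}
\liminf_{t\to\infty}\rin(t)>2^{-1/(n+1)}R_0 .
\end{equation}
\end{thm}

Two stationary balls show that the constant in \eqref{criterion} is sharp. Near a sphere only the first alternative occurs, and no condition on the normal is needed.

\begin{thm}[$C^0$-stability]\label{stability}
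There is $\delta_*=\delta_*(n,F,R_0)>0$ with the following property. If $K_0$ is compact, $|K_0|=V$, and
\begin{equation}\label{annulus}
B_{R_0-\delta}\subset K_0\subset \overline B_{R_0+\delta},\qquad \delta\le\delta_*,
\end{equation}
then every weak solution starting from $K_0$ satisfies {\rm(a)}. The constant $C$ and the time from which {\rm(a)} holds depend only on $n,F,R_0$. Furthermore, $|p_\infty|\to0$ uniformly as $\delta\to0$.
\end{thm}

In \eqref{annulus} the initial boundary may have any topology, any number of sheets and infinite area. Our last result allows an arbitrary global term, and excludes collapse under an integral bound on it.

\begin{thm}[Arbitrary global terms]\label{forcing}
Let $K_t$, $t\ge0$, be the level set flow \eqref{flow} for any continuous function $\lambda$ with $\sup_t\int_t^{t+1}\lambda_+^2<\infty$. Suppose that the sets $K_t$ are nonempty and uniformly bounded. Then there are points $p_1,\dots,p_N$, $N\ge1$, a function $\delta(t)\to0$, and a solution of $\rho'=\lambda-F(I/\rho)$ with $\inf\rho>0$, such that the following holds for large $t$. The balls $B_{\rho(t)-\delta(t)}(p_i)$ are pairwise disjoint and contained in $K_t$, and every point of $\partial B_{\rho(t)}(p_i)$ lies within $\delta(t)$ of $\partial K_t$. If $N=1$, then also $K_t\subset B_{\rho(t)+\delta(t)}(p_1)$.
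\end{thm}

These results stop short of a complete classification. In case (b) we do not prove that the bubbles exhaust the volume, and we do not know whether (c) can occur. We also do not prove uniqueness or eventual smoothness of weak solutions.

\subsection*{Relation to earlier work}

Huisken \cite{Hu} proved convergence of convex solutions for $F=H$. Other speeds were treated in \cite{McCoy,CRS10,AW21}, again under convexity or pinching. Stability of spheres in H\"older spaces was proved in \cite{ES} for $F=H$ and in \cite{Hartley} for nonlinear speeds. For $F=H$, Lipschitz stability is due to Kim and Kwon \cite{KK} for viscosity solutions, to \cite{CRS} for classical solutions in space forms, and to Kwon and Liu \cite{KL} for flat flows. These three papers preserve a small reflection threshold, in the manner of Chow and Gulliver \cite{CG} and Feldman and Kim \cite{FK}, and then use the variational structure. Under \eqref{annulus} the threshold may be comparable to $R_0$, so preserving it is not enough.

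For arbitrary data and $F=H$, the flat flows of \cite{MSS} approach unions of equal balls when $n\le2$ \cite{JN,JMPS}, and become smooth when the limit is one ball \cite{AJJ}. In that setting this is more than Theorem~\ref{main} gives. The proofs rest on area dissipation and quantitative Alexandrov theorems, which are not available for general $F$.

Using strict improvement of reflection in place of an energy is an established idea. See Pol\'a\v cik \cite{Po} for parabolic equations and Andrews and Wei \cite{AW18} for smooth horospherically convex flows. Moving planes without an a priori smoothness assumption were developed in \cite{CHHW,HHW} for Brakke flows and varifolds, by means of tangent flows and tangent cones. Our contribution is a strict reflection principle for viscosity solutions that uses no regularity theory. The two-point method is in the spirit of \cite{ALM}. The global term is cancelled by transporting the test function with it, as in \cite{LS,AJJ}.

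\subsection*{Strategy of the proof}

The reflection threshold of a set $K$ about $q$ is the supremum of the signed distances from $q$ to the bisectors of pairs $x\in K$, $y\notin K$. It does not increase along the flow, so it is almost constant on long late intervals. The difficulty is that almost extremal pairs may have $|x-y|\to0$ at a singularity or across a thin sheet, where the Hopf lemma is unavailable.

We view the bisector as the set of centres of spheres through $x$ and $y$, and perturb the threshold in two ways. A penalty on the radius shows that some almost extremal sphere has a distinguished radius $\rho(t)$. Replacing spheres by nearly round convex hypersurfaces then shows that such pairs occur in every direction. This produces a whole round bubble. The same argument, at the scale of a small threshold, gives exponential decay.

\subsection*{Organization of the paper}

Section~\ref{prelim} defines weak solutions and the threshold. Section~\ref{twopoint} proves the two-point principle, and Section~\ref{rigidity} treats flows whose threshold stops decreasing. The main theorems are deduced in Section~\ref{proofs}.

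\section{Notation, weak solutions and preliminary results}\label{prelim}

Spheres have positive principal curvatures, and matrix norms are operator norms. We set $f(r)=F(I/r)$ and $\mathcal M(Y)=\theta\tr Y_+-\theta^{-1}\tr Y_-$. By \eqref{F1}, $F$ is Lipschitz, $F(X+Y)\ge F(X)+\mathcal M(Y)$, $f(r)\ge n\theta/r$, and
\begin{equation}\label{fdiff}
n\theta\,\frac{r_2-r_1}{r_1r_2}\le f(r_1)-f(r_2)\le\frac n\theta\,\frac{r_2-r_1}{r_1r_2},\qquad 0<r_1\le r_2 .
\end{equation}

\begin{rem}\label{truncation}
Let $F_0$ be an invariant $C^1$ speed with $DF_0>0$ on a compact convex invariant set $\mathcal C$ of matrices. For small $\theta$, the function $F(X)=\min_{Y\in\mathcal C}\{F_0(Y)-\mathcal M(Y-X)\}$ agrees with $F_0$ on $\mathcal C$ and satisfies \eqref{F1} and \eqref{F2}. The constant $F(0)$ can be absorbed into $\lambda$.
\end{rem}

\subsection{Generalized flows}

Let $E$ be compact, $\lambda$ continuous and $m\in\{0,1\}$. We use the standard level set theory \cite{CGG,Giga} for
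\begin{equation}\label{levelset}
\partial_tv+\lambda(t)|Dv|=m\,|Dv|\,F\Bigl(\frac{D^2v|_{Dv^\perp}}{|Dv|}\Bigr),\qquad v(\cdot,0)=\min\{\dist(\cdot,E),1\}.
\end{equation}
There is a unique continuous viscosity solution, and $E_t=\{v(\cdot,t)\le0\}$ is the \emph{level set flow} of $E$. It preserves inclusions, obeys comparison with classical sub- and supersolutions, and agrees with classical solutions. The function $\mathbf 1_{\{v>0\}}$ is a supersolution of \eqref{levelset}, and $\mathbf 1_{\{v\ge\eta\}}$ is a subsolution for each $\eta>0$. For $m=0$ and $\lambda=\pm1$ we obtain the parallel sets
\[
E^{a}=E+\overline B_a,\qquad E^{-a}=\{x:\overline B_a(x)\subset E\},\qquad a\ge0 .
\]

A \emph{generalized flow} is a concatenation of \emph{flow phases} ($m=1$) and \emph{displacement phases} ($m=0$, $\lambda=\pm1$), with finitely many phases in each bounded time interval. Physical time stands still during a displacement, which thus represents an atom of the global term. All sets that occur, including those within a displacement, are called \emph{states}. We write $E_t$ for a state at time $t$. A closed ball remains a ball, with $r'=\lambda-mf(r)$, until it becomes empty. We call such a function $r$ a \emph{ball solution}.

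\begin{lemma}[Critical radius]\label{critical}
Suppose that all states of a generalized flow on $[0,\infty)$ are nonempty and lie in $\overline B_R$. Then there is a ball solution $\rho$ on $[0,\infty)$ such that every ball contained in a state has radius at most the corresponding value of $\rho$, and every ball containing the state has radius at least that value.
\end{lemma}

\begin{proof}
The flow of $\overline B_R$ never becomes empty. Let $\rho\ge0$ be the decreasing limit of the ball solutions with this property; it has the same property. We claim that $\rho\le R$. Once $\rho$ vanishes, the corresponding ball can be placed inside the current state, and $\rho\le R$ from then on. If $\rho>R$ before the first zero of $\rho$, then a slightly smaller ball solution survives until that moment and encloses the state. It never becomes empty, which contradicts minimality.

By \eqref{fdiff}, if two distinct ball solutions never become empty and the smaller one is bounded, then their difference tends to infinity. Comparison now gives both assertions.
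\end{proof}

\subsection{The reflection threshold}

For $x\ne y$, the signed distance from $q$ to the bisector of $x$ and $y$ is
\[
D_q(x,y)=\frac{|x-q|^2-|y-q|^2}{2|x-y|}=\Bigl\langle\frac{x+y}2-q,\frac{x-y}{|x-y|}\Bigr\rangle .
\]
For a nonempty compact set $K$, put
\[
c_q(K)=\sup_{x\in K,\ y\notin K}D_q(x,y),\qquad c(K)=\min_qc_q(K).
\]
Thus the part of $K$ beyond any hyperplane at distance greater than $c_q(K)$ from $q$ reflects into $K$. This two-point form of reflection also appears in \cite[Lemma~3.5]{KL}. We impose the volume constraint in the form
\begin{equation}\label{volume}
|\inte K|\le V\le|K| .
\end{equation}
The following facts are elementary; compare \cite{CRS,KL} for (iii) and (iv).

\begin{lemma}\label{static}
Write $c_q=c_q(K)$.
\begin{enumerate}[\rm(i)]
\item The function $c_q$ is $1$-Lipschitz in $q$, $c_q\le\max_K|x-q|$, and $\max_{|e|=1}c_{q-ae}=c_q+a$ for $a\ge0$.
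\item $|q-q'|\le c_q+c_{q'}$. In particular, $c_q\ge0$ and $c(K)$ is attained.
\item $|x-q|\le|y-q|+2c_q$ for $x\in K$, $y\notin K$.
\item Under \eqref{volume}, $B_{R_0-2c_q}(q)\subset K\subset\overline B_{R_0+2c_q}(q)$. If also $4c_q\le R_0$, then $\partial K$ is a radial graph about $q$ with Lipschitz constant at most $2c_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the definition. For (ii), take a line in direction $e$ that meets $K$, and let $z$ be the midpoint of its two extreme points in $K$. Pairing either extreme point with a point just beyond the other gives $c_q\ge\langle z-q,e\rangle$ and $c_{q'}\ge\langle q'-z,e\rangle$. Add these and maximize over $e$. Part (iii) follows from $|x-y|\le|x-q|+|y-q|$, and it implies the inclusions in (iv).

Finally, take $q=0$ and $0<4c_0\le R_0$; if $c_0=0$, then $K$ is a ball. Points outside $K$ have norm at least $2c_0$, so a ray cannot re-enter $K$. If the radial function satisfies $u(\xi)\ge u(\eta)$, then
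\[
u(\xi)^2-u(\eta)^2\le2c_0\bigl(u(\xi)-u(\eta)+u(\eta)|\xi-\eta|\bigr).
\]
Since $u\ge2c_0$, this gives $u(\xi)-u(\eta)\le2c_0|\xi-\eta|$.
\end{proof}

\subsection{Weak solutions}

A \emph{volume-preserving flow with step $0$} is a level set flow $K_t$, $t\ge0$, with $m=1$ and continuous $\lambda$, whose sets all satisfy \eqref{volume}.

For $\tau\in(0,1]$, the \emph{volume-preserving flow with step $\tau$} starts from a compact set satisfying \eqref{volume} and is built as follows. Let $a_\tau\le C\sqrt\tau$ be the radius of the ball that shrinks to a point in time $\tau$ when $\lambda=0$. Given $K_{k\tau}$, displace it outward by $a_\tau$ and run the flow with $\lambda=0$ for time $\tau$. The result $E$ contains $K_{k\tau}$, by comparison with balls. Set
\[
K_{(k+1)\tau}=E^{-a},\qquad a=\max\{a'\ge0:|E^{-a'}|\ge V\}.
\]
This set satisfies \eqref{volume}, because $\inte E^{-a}\subset\bigcup_{a'>a}E^{-a'}$. We put $K_t=K_{k\tau}$ for $k\tau\le t<(k+1)\tau$. Each state in this step contains $K_{k\tau}$ or $K_{(k+1)\tau}$, and hence has volume at least $V$. If $K_{k\tau}\subset\overline B_R$, then each of these states lies in $\overline B_{R+a_\tau}$.

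\begin{defn}\label{weak}
Let $K^j_t$ be volume-preserving flows starting from $K_0$, with steps $\tau_j\to0$, such that $c_q(K^j_k)$ converges for every $q$ and every integer $k\ge0$. The associated \emph{weak solution} is defined as follows. A point $x$ lies in $K_t$ if $(x,t)$ is a subsequential limit of points $(x_j,t_j)$ with $x_j\in K^j_{t_j}$. It lies outside $U_t$ if the same is true with $x_j\notin K^j_{t_j}$.
\end{defn}

Constant sequences with $\tau_j=0$ are allowed. The convergence of the thresholds can always be arranged by passing to a subsequence (Corollary~\ref{monotone}).

\begin{prop}[Consistency]
Let compact domains $\Omega_t$, $0\le t\le T$, of volume $V$ be bounded by an embedded classical solution of \eqref{flow}. Then every weak solution starting from $\Omega_0$ has $K_t=\Omega_t$ and $U_t=\inte\Omega_t$ for $t<T$.
\end{prop}

\begin{proof}
Let $\lambda_0$ be the global term of the classical solution. For small $|a|$, the values of $F$ at corresponding points of $\partial\Omega_t^a$ and $\partial\Omega_t$ differ by at most $C|a|$. The states of a flow with step $\tau$ therefore lie between $\Omega_t^{a_-}$ and $\Omega_t^{a_+}$, as long as $a_\pm$ are small. Here $a_\pm(0)=\pm\eta$, $a_\pm'=\lambda-\lambda_0\pm C|a_\pm|$ in flow phases, and displacements shift both functions equally. The volume constraint gives $a_+\ge0$ at all states and $a_-\le0$ at the end of each step. Hence $g=a_+-a_-$ satisfies $|a_\pm|\le g+C\sqrt\tau$ and $g'\le C(g+\sqrt\tau)$. Apply Gronwall's inequality and let $\eta,\tau\to0$.
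\end{proof}

\section{A two-point maximum principle for bitangent spheres}\label{twopoint}

\subsection{The inequality at a touching pair}

Consider one phase $E_t$, $t_1\le t\le t_2$, parametrized as in \eqref{levelset}. Let $\mathcal D$ be a relatively closed subset of $\{x\ne y\}\times\Sn\times[t_1,t_2]$. Let $W(x,y,e,t)$ be defined near $\mathcal D$, of class $C^2$ in $(x,y)$ and $C^1$ in $(e,t)$. A point of $\mathcal D$ is \emph{admissible} if $x\in E_t$ and $y\notin E_t$. We assume that the admissible points form a bounded set.

\begin{lemma}\label{touch}
Suppose that $W\le W_*$ at all admissible points that have $t=t_1$ or lie on the relative boundary of $\mathcal D$, and that $W>W_*$ at some admissible point. Suppose also that at admissible points with $W>W_*$ we have
\[
D_xW=\alpha\nu,\qquad D_yW=-\beta\tn,\qquad \alpha,\beta>0,\quad |\nu|=|\tn|=1 .
\]
Then at one such point $t_1<t<t_2$, $\nabla_eW=0$, and there are quadratic forms $A$ on $\nu^\perp$ and $\tilde A$ on $\tn^\perp$ with
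\begin{align}
\alpha A(\xi)-\beta\tilde A(\tilde\xi)&\ge D^2_{x,y}W(\xi,\tilde\xi)\qquad(\xi\perp\nu,\ \tilde\xi\perp\tn),\label{second}\\
\partial_tW+\lambda(\alpha-\beta)&>m\bigl(\alpha F(A)-\beta F(\tilde A)\bigr).\label{first}
\end{align}
\end{lemma}

\begin{proof}
By comparison with balls in the complement, every point of $E_{t_2}$ is a limit of points of $E_t$ as $t\uparrow t_2$. Since $v$ is continuous, there is an admissible point with $W>W_*$ and $t<t_2$. For small $\eta>0$, maximize $W-\eta/(t_2-t)$ over the admissible points with $v(y,t)\ge\eta$. On this set $|x-y|$ is bounded below. The maximum is therefore attained, exceeds $W_*$, and occurs in the interior of $\mathcal D$ with $t>t_1$. There $\nabla_eW=0$, and
\[
\mathbf 1_{\{v\le0\}}(x,t)+\mathbf 1_{\{v\ge\eta\}}(y,t)+W-\frac\eta{t_2-t}
\]
has a local maximum.

Apply the parabolic theorem on sums \cite[Theorem~8.3]{CIL}. It gives numbers $a_1,a_2$ with $a_1+a_2=-\partial_tW+\eta(t_2-t)^{-2}$, and forms $A,\tilde A$ satisfying \eqref{second} up to an arbitrarily small error. The two viscosity inequalities read
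\[
-a_1+\lambda\alpha\ge m\alpha F(A),\qquad a_2+\lambda\beta\le m\beta F(\tilde A).
\]
Subtract them. Since $F$ is Lipschitz, the term $\eta(t_2-t)^{-2}$ absorbs the cost of removing the error in \eqref{second}.
\end{proof}

For a generalized flow we apply the lemma in the first phase in which $W$ exceeds $W_*$.

\subsection{Bitangent test functions}

Let $\chi(\cdot,t)$ be a smooth function on $\Sn$, and define
\[
d(z)=\max_{\nu\in\Sn}\{\langle z,\nu\rangle-\chi(\nu,t)\}.
\]
If $\chi=0$, then $d(z)=|z|$. If $\chi$ is small and $z$ lies in a fixed compact annulus, the maximizer $\nu$ is unique and depends smoothly on $z$. In that case $z=(d+\chi)\nu+\nabla\chi$, and
\[
Dd=\nu,\qquad \partial_td=-\partial_t\chi(\nu),\qquad D^2d|_{\nu^\perp}=\bigl((d+\chi)I+\nabla^2\chi\bigr)^{-1}.
\]
Given a point $q$, a length $\ell$, a positive ball solution $\rho$ and a smooth function $G(s,t)$, set
\begin{equation}\label{W}
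W(x,y,t)=\min\Bigl\{\frac{|p-q|^2}{2\ell}+G(r-\rho,t)\ :\ d(x-p)=d(y-p)=r\Bigr\}.
\end{equation}
The functions $G$ and $\chi$ depend on physical time, so only $\rho$ varies during a displacement. In each application the minimizer $(p,r)$ will be unique and nondegenerate, hence smooth in the data.

Put $\nu=Dd(x-p)$ and $\tn=Dd(y-p)$. These are distinct because $x\neq y$. The Lagrangian of \eqref{W} is
\[
\mathcal L=\frac{|p-q|^2}{2\ell}+G(r-\rho,t)+\alpha\bigl(d(x-p)-r\bigr)-\beta\bigl(d(y-p)-r\bigr).
\]
Thus $D_xW=\alpha\nu$, $D_yW=-\beta\tn$, and
\begin{equation}\label{lagrange}
\frac{p-q}\ell=\alpha\nu-\beta\tn,\qquad b:=\alpha-\beta=G_s,\qquad
\frac{\alpha+\beta}2\,|\nu-\tn|=\Bigl\langle\frac{p-q}\ell,\frac{\nu-\tn}{|\nu-\tn|}\Bigr\rangle .
\end{equation}
When $\chi=0$ the last quantity is $D_q(x,y)/\ell$. We identify $\tn^\perp$ with $\nu^\perp$ by the reflection exchanging $\nu$ and $\tn$. With this identification, let $S$ and $\tilde S$ be the restrictions of $D^2d(x-p)$ and $D^2d(y-p)$.

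\begin{lemma}\label{algebra}
Let $W$ be given by \eqref{W}, with $|G_{ss}|\le1/(2\ell)$. Then the point provided by Lemma~\ref{touch} lies in a flow phase. At that point the quantity
\[
\mathcal T=G_t+bf(\rho)-\alpha\,\partial_t\chi(\nu)+\beta\,\partial_t\chi(\tn)
\]
has the following lower bounds.
\begin{enumerate}[\rm(i)]
\item If $\chi=0$ and $b\ge0$, then $\mathcal T>\frac{n\theta}2\min\{\frac1{2\ell},\frac br\}-\Theta b$.
\item Suppose that $r,\ell\le R$, $\beta\ge\frac12$ and $|\tilde S|\le2/r$. There are $\delta_0,C>0$, depending only on $n,\theta,R$, such that if $\delta:=2|b|/r+\alpha|S-\tilde S|\le\delta_0$, then
\[
\mathcal T>bF(\tilde S)+\alpha\,\mathcal M(S-\tilde S)-C\ell\delta^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\partial_tW=\partial_t\mathcal L$ and $\rho'=\lambda-mf(\rho)$, we have $\partial_tW+\lambda b=m\mathcal T$. The global term has cancelled. By \eqref{first}, $m=1$ and
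\begin{equation}\label{T}
\mathcal T>\alpha F(A)-\beta F(\tilde A).
\end{equation}

Vary $(x,y)$ along a line with velocity $(\xi,\tilde\xi)\in\nu^\perp\times\tn^\perp$, and let $(\dot p,\dot r)$ be the velocity of the minimizer. The constraints give $\dot r=-\langle\dot p,\nu\rangle=-\langle\dot p,\tn\rangle$. Hence the reflection fixes $\dot p$, and the projections of $\dot p$ onto $\nu^\perp$ and $\tn^\perp$ are identified with a single vector $\omega$. Along the variation, $W$ equals $\mathcal L$ with the multipliers frozen. Since $\mathcal L$ is stationary in $(p,r)$,
\[
D^2W(\xi,\tilde\xi)=\frac{|\dot p|^2}\ell+G_{ss}\dot r^2+\alpha S(\xi-\omega)-\beta\tilde S(\tilde\xi-\omega).
\]
With $k=1/(2\ell)$, inequality \eqref{second} therefore yields
\begin{equation}\label{key}
\alpha A(\xi)-\beta\tilde A(\tilde\xi)\ge\inf_\omega\bigl\{k|\omega|^2+\alpha S(\xi-\omega)-\beta\tilde S(\tilde\xi-\omega)\bigr\}.
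\end{equation}

In case (i) we have $S=\tilde S=I/r$. Taking $\tilde\xi=\xi$ gives
\[
\alpha A\ge\beta\tilde A+\frac{kb/r}{k+b/r}\,I\ge\beta\tilde A+\tfrac12\min\{k,b/r\}\,I .
\]
By \eqref{F2}, $\alpha F(\beta\tilde A/\alpha)\ge\beta F(\tilde A)-\Theta b$. Now (i) follows from \eqref{F1} and \eqref{T}.

In case (ii), put $Y=\alpha S-\beta\tilde S$ and $Q=r(\tilde A-\tilde S)$. Then $|Y|\le\delta\le k/2$ if $\delta_0$ is small. Taking $\tilde\xi=\xi+\zeta$ in \eqref{key} and completing the square in $\omega$, we get
\[
(\alpha A-\beta\tilde A-Y)(\xi)\ge\frac{2\beta}r\langle Q\xi,\zeta\rangle+\frac\beta r\langle Q\zeta,\zeta\rangle-\frac2k\bigl|Y\xi-\beta\tilde S\zeta\bigr|^2 .
\]
Let $\hat Q$ be obtained by truncating the eigenvalues of $kQ$ to $[-1,1]$. Then $\hat Q^2\le kQ\hat Q$ and $\tr(Q\hat Q)\ge\min\{k|Q|^2,|Q|\}$. Choose $\zeta=a(r/\beta)\hat Q\xi$, where $a=\min\{\frac1{32},\frac1{4R}\}$. As forms in $\xi$, the three terms on the right are at least $2aQ\hat Q$, $-\frac a2Q\hat Q$ and $-16a^2Q\hat Q-4\delta^2I/k$. Since $\beta\tilde A+Y=\alpha\tilde A-(b/r)Q+\alpha(S-\tilde S)$, it follows that
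\[
\alpha A\ge\alpha\tilde A-\frac brQ+\alpha(S-\tilde S)+aQ\hat Q-\frac{4\delta^2}kI .
\]
Use \eqref{F1} and $|bF(\tilde A)-bF(\tilde S)|\le C\delta|Q|$ to obtain
\[
\alpha F(A)-\beta F(\tilde A)\ge bF(\tilde S)+\alpha\mathcal M(S-\tilde S)+\theta a\min\{k|Q|^2,|Q|\}-C\delta|Q|-\frac{C\delta^2}k .
\]
For small $\delta_0$, the sum of the last three terms is at least $-C\ell\delta^2$.
\end{proof}

\subsection{Preservation of the threshold}

The simplest choice of test function recovers the reflection principle of \cite{CG} in our setting.

\begin{cor}\label{monotone}
For every $q$, the threshold $c_q$ is nonincreasing along a generalized flow with nonempty states. If $K_0\subset\overline B_R$, then all states of a volume-preserving flow lie in $\overline B_{R_0+2R+a_1}$. Weak solutions exist and are bounded.
\end{cor}

\begin{proof}
Suppose that $c_q$ increases past a value $a>0$. On $\mathcal D=\{D_q\ge a\}$ take $G=0$, $\chi=0$ and $\ell=1$, so that $W=D_q^2/2$ and $\rho$ plays no role. The admissible set is bounded since $|y-q|<|x-q|$, and $\alpha=\beta>0$ by \eqref{lagrange}. Lemma~\ref{algebra}(i) gives $0>0$, a contradiction.

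The bound on the states follows from Lemma~\ref{static}(i) and (iv). The functions $q\mapsto c_q(K_k)$ are $1$-Lipschitz and locally bounded, uniformly in the step. A diagonal subsequence of any sequence of positive steps $\tau_j\to0$ thus satisfies Definition~\ref{weak}.
\end{proof}

\section{Rigidity when the threshold stops decreasing}\label{rigidity}

\begin{defn}
A \emph{stalling sequence} consists of generalized flows $E^j_t$ on $[0,T_j]$ with $T_j\to\infty$, ball solutions $\rho_j$, and scales $\ell_j\in(0,1]$, with the following properties.
\begin{enumerate}[(i)]
\item There are $\sigma\in(0,1)$ and $\Lambda<\infty$ such that, at all states, $\sigma\le\rho_j\le\sigma^{-1}$ and $\bigl||z|-\rho_j\bigr|\le\Lambda\ell_j$ for $z\in\partial E^j_t$.
\item For every $q$, both $c_{\ell_jq}(E^j_0)/\ell_j$ and $c_{\ell_jq}(E^j_{T_j})/\ell_j$ converge to the same number $\Phi(q)>0$.
\end{enumerate}
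\end{defn}

We associate with $\Phi$ the set of \emph{centres}
\[
P=\bigl\{q+\Phi(q)e\ :\ q\in\R^{n+1},\ |e|=1,\ \Phi\bigl(q-2\Phi(q)e\bigr)=3\Phi(q)\bigr\}.
\]
Lemma~\ref{static}(i) passes to the limit. Hence for every $q$ there is $p\in P$ with $|p-q|=\Phi(q)$. Applying this with $q\in P$ shows that \emph{$P$ has at least two points}.

Fix a centre $p_*=q+\Phi(q)e_*$ as in this definition, and let $\nu^*=\nu-2\langle\nu,e_*\rangle e_*$. A sequence of pairs $x_j\in E^j_t$, $y_j\notin E^j_t$ is \emph{critical at time $t$} if
\[
\frac{x_j-y_j}{|x_j-y_j|}\to e_*,\qquad D_{\ell_jp_*}(x_j,y_j)=o(\ell_j),\qquad |x_j-\ell_jp_*|=\rho_j(t)+o(\ell_j).
\]
It has \emph{direction} $\nu$ if the unit vectors along $x_j-\ell_jp_*$ converge to $\nu$. In that case $|y_j-\ell_jp_*|=\rho_j(t)+o(\ell_j)$, and the unit vectors along $y_j-\ell_jp_*$ converge to $\nu^*$.

\begin{prop}\label{pairs}
For a stalling sequence, the directions of critical subsequences at time $0$ are dense in the hemisphere $\{\langle\nu,e_*\rangle>0\}$.
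\end{prop}

For the proof, translate so that $q=0$ and replace $\ell_j$ by $\Phi(q)\ell_j$. After changing $\sigma$ and $\Lambda$, we have $p_*=e_*$ and $\ell_j\le\sigma^{-1}$. We drop the index $j$. For $e\in\Sn$ put $q_e=-\ell(e_*+e)$. By Corollary~\ref{monotone}, at every state
\begin{equation}\label{stall}
c_0(E_t)\le\ell\,(1+o(1)),\qquad c_{q_{e_*}}(E_t)\ge\ell\,(3-o(1)).
\end{equation}
Given $(x,y,e)$, write
\[
e_0=\frac{x-y}{|x-y|},\qquad D=D_{q_e}(x,y),\qquad p_0=q_e+De_0,\qquad s_0=|x-p_0|-\rho .
\]
Here $p_0$ is the projection of $q_e$ onto the bisector. If $x\in E_t$ and $y\notin E_t$, then
\begin{equation}\label{upper}
D/\ell\le1+o(1)+\langle e_*+e,e_0\rangle .
\end{equation}
Thus $D/\ell\to3$ forces $e$, $e_0$ and $p_0/\ell$ to converge to $e_*$. If also $s_0/\ell\to0$, the pairs are critical.

\subsection{Selection of the radius}

\begin{lemma}\label{radius}
There is a critical sequence at time $1$.
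\end{lemma}

\begin{proof}
Fix $e=e_*$. On $\mathcal D=\{D\ge2\ell\}$ use \eqref{W} with $q=q_{e_*}$, $\chi=0$ and
\[
G(s,t)=-\frac\eps\ell e^{-\gamma t}s^2-L\eps^2\ell t .
\]
The constants $\gamma$, $L$ and $C$ below do not depend on $j$, $t$ or the small parameter $\eps$. The function $p\mapsto-(|x-p|-\rho)^2$ has Hessian at least $-2I$. So the function minimized over the bisector is smooth, with Hessian at least $I/(2\ell)$.

At an admissible point, the sphere about $p_0$ through $x$ and $y$ meets $\partial E_t$. Since $|p_0|\le6\ell$, this gives $|s_0|\le C\ell$. Consequently $|p-p_0|\le C\eps\ell$, $|b|\le C\eps$, and
\begin{equation}\label{expand1}
W=\frac{D^2}{2\ell}+G(s_0,t)+O(\eps^2\ell).
\end{equation}
Moreover, $W\le2\ell$ on $\partial\mathcal D$, and $\alpha,\beta\ge\frac12$ by \eqref{lagrange}.

We claim that the supremum of $W$ over admissible pairs cannot increase past a level $W_*\ge2\ell$. Otherwise Lemma~\ref{algebra} applies. With $s=r-\rho$, \eqref{fdiff} gives
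\[
b\bigl(f(r)-f(\rho)\bigr)\ge\frac{2n\theta}{r\rho}\,\frac\eps\ell e^{-\gamma t}s^2 .
\]
Since $r$ and $\rho$ are bounded, we can fix $\gamma>0$ so that
\[
\mathcal T\le bf(r)-L\eps^2\ell .
\]
We also have $\mathcal T\le C\eps$, because $\rho\ge\sigma$. Take a large constant $N$. If $b/r\ge N\eps$, the second bound contradicts Lemma~\ref{algebra}(i) for small $\eps$. Otherwise $|b|/r\le N\eps$, since $b<0$ implies $r>\sigma$. Lemma~\ref{algebra}(ii) then gives $\mathcal T>bf(r)-CN^2\eps^2\ell$, which contradicts the first bound for large $L$. This proves the claim.

Let $\eps=\eps_j\to0$ so slowly that the errors in \eqref{stall} are $o(\eps)$ and $T:=\eps^{-1/2}\le T_j$. By \eqref{stall} and \eqref{expand1}, the supremum of $W$ at time $T$ is at least $\ell(\frac92-o(\eps))$. By the claim, the same holds at time $1$. Since $D/\ell\le3+o(\eps)$, almost maximizing pairs at time $1$ have $D/\ell\to3$ and $s_0/\ell\to0$.
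\end{proof}

\subsection{Propagation over the sphere}

Fix an open set $\mathcal O\neq\emptyset$ compactly contained in the upper hemisphere, and write $z=\langle\nu,e_*\rangle$. We need a barrier of Hopf type.

\begin{lemma}\label{barrier}
There is a smooth function $w$ on $\Sn\times[0,1]$ with these properties.
\begin{enumerate}[\rm(i)]
\item $w(\nu^*,t)=-w(\nu,t)$, and $w=g(z,t)$ near the equator for a smooth function $g$.
\item With $\mathcal R=\nabla^2w+wI$, we have $w>0$ and $\partial_tw\le r^{-2}\mathcal M(\mathcal R)$ on $\{z>0\}$, for all $r\in[\sigma/2,2/\sigma]$.
\item $b_0<b_1$, where $b_0=\sup_{\{z>0\}\setminus\mathcal O}w(\cdot,0)/z$ and $b_1=\inf_{\{z>0\}}w(\cdot,1)/z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a diffeomorphism $\Psi$ of $\Sn$ that commutes with $\nu\mapsto\nu^*$, is the identity near the equator, and sends a point of $\mathcal O$ to $e_*$. Put $\psi=z\circ\Psi$. On the upper hemisphere, $\psi$ is comparable to $z$, $|\nabla\psi|^2\ge c(1-\psi)$ and $|\nabla^2\psi|\le C\psi$. Set
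\[
w=(t+t_*)^{-N_2}e^{-k}\sinh(k\psi),\qquad k=\frac{N_1}{t+t_*},
\]
where $0<t_*\le1$ and $N_1\ge2$, so that $k\ge1$. Using $x\le x\coth x\le1+x$, we find
\[
\frac{\partial_tw}w\le\frac{k^2}{N_1}(1-\psi)-\frac{N_2}{N_1}k,\qquad
\frac{\mathcal M(\mathcal R)}{r^2w}\ge ck^2(1-\psi)-Ck .
\]
Choosing first $N_1$ and then $N_2$ large gives (ii), independently of $t_*$. As $t_*\to0$ we have $b_0\to0$, because $\psi$ is bounded away from $1$ outside $\mathcal O$, while $b_1$ stays bounded below.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pairs}]
Suppose that no critical subsequence at time $0$ has direction in $\overline{\mathcal O}$. For small $\iota\in(0,\sigma^2/4)$, let
\[
\mathcal D=\bigl\{|D/\ell-3|\le\iota,\ |e-e_*|\le\iota,\ |s_0|\le\iota\ell\bigr\}.
\]
We may fix $\iota$ so that, for large $j$, no admissible point at time $0$ has $(x-p_0)/|x-p_0|\in\mathcal O$. Indeed, otherwise letting $\iota\to0$ would produce such a critical subsequence.

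\smallskip
\emph{The test function.} Take $w$ from Lemma~\ref{barrier}. For $e$ near $e_*$, let $w_e$ be the composition of $w$ with a rotation that takes $e$ to $e_*$, depends smoothly on $e$, and is the identity for $e=e_*$. Use \eqref{W} with
\[
q=q_e,\qquad\chi=-\eps\ell w_e,\qquad G(s,t)=-\frac{\eps\Gamma}\ell s^2-\eps\ell(b_1-b_0)t,
\]
minimizing over $|p-p_0|\le\iota\ell$. Here $\Gamma$ is a large constant. We let $\eps=\eps_j\to0$ so slowly that the errors in \eqref{stall}, and the deficit $3-D/\ell$ of the pairs from Lemma~\ref{radius}, are $o(\eps)$.

We check that $W$ is well defined, with estimates uniform as $|x-y|\to0$. On the relevant annulus,
\[
d(\xi)=|\xi|+\eps\ell w_e(\xi/|\xi|)+O(\eps^2\ell^2)
\]
in every $C^k$ norm. Also,
\[
\frac{|x-p|-|y-p|}{|x-y|}=-\frac{2\langle p-p_0,e_0\rangle}{|x-p|+|y-p|}.
\]
After division by $|x-y|$, the constraint in \eqref{W} thus describes a graph over the bisector with $C^2$ norm $O(\eps\ell)$. On this graph the minimized function has Hessian at least $I/(2\ell)$, and gradient $O(\eps)$ above $p_0$. The minimizer is therefore unique and nondegenerate, with $|p-p_0|=O(\eps\ell)$. Writing $[\phi]=(\phi(\nu)-\phi(\tn))/|\nu-\tn|$, the height of the graph at the minimizer is $\eps\ell[w_e]+O(\eps^2\ell)$. Hence
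\begin{equation}\label{expand2}
\frac W\ell=\frac{D^2}{2\ell^2}+\eps\Bigl(\frac D\ell[w_e]-\Gamma\frac{s_0^2}{\ell^2}-(b_1-b_0)t\Bigr)+O(\eps^2).
\end{equation}
Moreover, $b=O(\eps)$ and $(\nu-\tn)/|\nu-\tn|=e_0+O(\eps)$. By \eqref{lagrange}, $\beta\ge\frac12$ and $\alpha|\nu-\tn|=D/\ell+O(\eps)$.

\smallskip
\emph{Existence of a touching point.} Along admissible points with $D/\ell\to3$, $\nu\to\nu_\infty$ and $t\to t_\infty$, we have $\langle\nu_\infty,e_*\rangle\ge0$ and $[w_e]\to(w/z)(\nu_\infty,t_\infty)$. The quotient is extended continuously to the equator. Put
\[
W_*=\ell\bigl(\tfrac92+\eps(2b_0+b_1)\bigr).
\]
By \eqref{upper} and \eqref{expand2}, admissible points with $W\ge W_*$ have $D/\ell\to3$ and $e\to e_*$. They also have $|s_0|\le\iota\ell/2$ if $\Gamma$ is large. Thus they are interior points of $\mathcal D$. None occurs at time $0$, since there the choice of $\iota$ would give $W/\ell\le\frac92+3\eps b_0+o(\eps)$. At time $1$, the pairs from Lemma~\ref{radius}, with $e=e_*$, have
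\[
W/\ell\ge\tfrac92+\eps(b_0+2b_1)-o(\eps)>W_*/\ell .
\]
So Lemma~\ref{touch} provides a touching point for each large $j$. Pass to a subsequence along which $\nu$, $r$ and $t$ converge.

\smallskip
\emph{The curvature difference.} Let $\mathcal R_e=\nabla^2w_e+w_eI$. With our identification of tangent spaces,
\begin{equation}\label{Sdiff}
\alpha(S-\tilde S)=\eps\ell\,\alpha|\nu-\tn|\;S\,[\mathcal R_e]\,\tilde S .
\end{equation}
We claim that $[\mathcal R_e]$ is bounded and that
\begin{equation}\label{limit}
\liminf\,\bigl(r^{-2}\mathcal M([\mathcal R_e])-[\partial_tw_e]\bigr)\ge0 .
\end{equation}
If $\langle\nu_\infty,e_*\rangle>0$, then $\tn\to\nu_\infty^*$. Since $w$ is odd, the two quotients converge to $\mathcal R/z$ and $\partial_tw/z$, and the claim follows from Lemma~\ref{barrier}(ii).

If $\langle\nu_\infty,e_*\rangle=0$, then $\nu$ and $\tn$ both lie in the region where $w_e=g(\langle\cdot,e\rangle,t)$. Here we use the condition $\nabla_eW=0$. It says that
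\[
\alpha\nu-\beta\tn+\eps\bigl(\alpha g'(\langle\nu,e\rangle)\nu-\beta g'(\langle\tn,e\rangle)\tn\bigr)
\]
is parallel to $e$. This vector has length $3+o(1)$, so $e$ lies in the plane spanned by $\nu$ and $\tn$. At both points, the direction tangent to the great circle in that plane is then an eigendirection of $\mathcal R_e$, with eigenvalue $g_1(\langle\cdot,e\rangle)$. The orthogonal directions have eigenvalue $g_2(\langle\cdot,e\rangle)$, where
\[
g_1=g-zg'+(1-z^2)g'',\qquad g_2=g-zg' .
\]
The reflection exchanging $\nu$ and $\tn$ matches these directions. Hence the eigenvalues of $[\mathcal R_e]$ converge to $g_1'(0)$ and $g_2'(0)$, and $[\partial_tw_e]\to\partial_tg'(0)$. Since $g$, $g_1$ and $g_2$ are odd, dividing Lemma~\ref{barrier}(ii) by $z$ and letting $z\downarrow0$ proves the claim in this case too.

\smallskip
\emph{The contradiction.} By \eqref{Sdiff}, Lemma~\ref{algebra}(ii) applies with $\delta=O(\eps)$. We have $bF(\tilde S)=bf(r)+O(\eps^2\ell)$. Also $bf(r)\ge bf(\rho)$, because $b$ has the sign of $\rho-r$. Dividing the conclusion of the lemma by $\eps\ell$ gives
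\[
-(b_1-b_0)+3[\partial_tw_e]\ge3r^{-2}\mathcal M([\mathcal R_e])-o(1),
\]
which contradicts \eqref{limit}.
\end{proof}

\subsection{The shape of a stalling sequence}

\begin{cor}\label{bubbles}
Consider a stalling sequence with $\ell_j=1$ and $\rho_j(0)\to\rho$. For each $p\in P$, every compact subset of $B_\rho(p)$ lies in $E^j_0$ for large $j$, and the distance to the complement of $E^j_0$ tends to zero uniformly on $\partial B_\rho(p)$. These balls are pairwise disjoint, the set $P$ is finite, and $\Phi(q)=\max_{p\in P}|p-q|$.
\end{cor}

\begin{proof}
It suffices to argue along subsequences on which $E_0^j$ and the closures of their complements converge to closed sets $K$ and $L$. Then $K\cup L=\R^{n+1}$, and $D_q(x,y)\le\Phi(q)$ for distinct points $x\in K$, $y\in L$.

Write $p=q+\Phi(q)e_*$ and regard $e_*$ as vertical. If $x\in K$ lies directly above $y\in L$, their midpoint cannot be higher than $p$. By Proposition~\ref{pairs}, the upper hemisphere of $\partial B_\rho(p)$ lies in $K$ and the lower one lies in $L$. Pairing with the upper hemisphere shows that $B_\rho(p)\cap L=\emptyset$. Pairing with the lower one shows that points directly above the upper hemisphere are not in $K$. Hence $\partial B_\rho(p)\subset L$.

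If two distinct such balls overlapped, the boundary of one would meet the interior of the other, which is impossible. So they are disjoint, and $P$ is finite because $K$ is bounded. Antipodal pairs on $\partial B_\rho(p)$ give $\Phi(q')\ge|p-q'|$ for every $q'$. We already know that equality holds for some $p\in P$.
\end{proof}

\begin{cor}\label{small}
There is no stalling sequence with $\ell_j\to0$ whose initial states satisfy \eqref{volume}.
\end{cor}

\begin{proof}
By Lemma~\ref{static}(iv), $\partial E^j_0$ is the radial graph of $\rho_j(0)+\ell_ju_j$, where the $u_j$ are uniformly bounded and uniformly Lipschitz. Pass to a subsequence with $u_j\to u$. Let $p=q+\Phi(q)e_*\in P$ and put $\hat u=u-\langle p,\cdot\rangle$. Proposition~\ref{pairs} gives $\hat u(\nu)\ge0\ge\hat u(\nu^*)$ on the upper hemisphere. On the other hand, the threshold about $\ell_jq$, tested on points of the graph over $\nu$ and $\nu^*$, gives in the limit
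\[
u(\nu)-u(\nu^*)-\langle q,\nu-\nu^*\rangle\le\Phi(q)|\nu-\nu^*| .
\]
This says that $\hat u(\nu)\le\hat u(\nu^*)$. Hence $u=\langle p,\cdot\rangle$ for every $p\in P$, although $P$ has at least two points.
\end{proof}

\section{Long-time behaviour and stability}\label{proofs}

We will use the following diagonal argument twice. Suppose that $K^j$ are volume-preserving flows, that $c_0(K_0^j)\le C\ell_j$, and that $c(K^j_j)\ge a\ell_j$ for some $a>0$. Along a subsequence, $c_{\ell_jq}(K^j_k)/\ell_j$ converges for all $q$ and all integers $k$. As $k\to\infty$, the limits decrease to a function $\Phi\ge a$. If $k_j\to\infty$ slowly enough, the portions of the flows from $K^j_{k_j}$ to $K^j_{2k_j}$ satisfy condition (ii) for a stalling sequence.

\subsection{Exponential decay of a small threshold}

\begin{prop}\label{decay}
There are $c_*>0$ and an integer $T$, depending only on $n,F,R_0$, such that every volume-preserving flow, with any step $\tau\in[0,1]$, satisfies
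\[
c(K_t)\le c_*\quad\Longrightarrow\quad c(K_{t+T})\le\tfrac12c(K_t).
\]
\end{prop}

\begin{proof}
Otherwise, after translations in space and time, there are flows with
\[
\ell_j:=c(K^j_0)=c_0(K^j_0)\to0,\qquad c(K^j_j)>\ell_j/2 .
\]
Let $\rho_j$ be their critical radii from Lemma~\ref{critical}. By Lemma~\ref{static}(iii), every state lies between two balls about the origin whose radii differ by at most $2\ell_j$, and $\rho_j$ lies between these radii. The volume constraint gives $R_0-2\ell_j\le\rho_j\le R_0+2\ell_j+a_1$. Thus condition (i) holds with $\Lambda=2$. The diagonal argument produces a stalling sequence, contrary to Corollary~\ref{small}.
\end{proof}

\subsection{Arbitrary initial sets}

\begin{proof}[Proof of Theorem~\ref{main}]
Existence and boundedness were proved in Corollary~\ref{monotone}. Let $K^j$ define a weak solution, and put
\[
c_q(k)=\lim_{j\to\infty}c_q(K^j_k),\qquad c(k)=\min_qc_q(k),\qquad\Phi(q)=\lim_{k\to\infty}c_q(k).
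\]
By Lemma~\ref{static}(i) and (ii), these limits are locally uniform in $q$ and commute with minimization over $q$.

Suppose first that $\Phi(p_\infty)=0$ for some $p_\infty$. Proposition~\ref{decay} gives $c(k)\le C2^{-k/T}$. If $q_k$ minimizes $c_q(k)$, then $|q_k-p_\infty|\le\Phi(q_k)+\Phi(p_\infty)\le c(k)$, so $c_{p_\infty}(k)\le2c(k)$. Lemma~\ref{static}(iv) now bounds the radial functions of $K^j_t$ about $p_\infty$ for all $t\ge k$. Their upper and lower limits are the radial functions of $K_t$ and $U_t$, and obey the same bounds. This proves (a).

Suppose next that $\Phi>0$ and that (c) fails, so $\rin>\sigma>0$ for large $t$. Let $\rho_j$ be the critical radius of $K^j$. Since $\{(x,t):x\in U_t\}$ is open, on each late compact time interval every state of $K^j$ contains a ball of radius $\sigma$ when $j$ is large. There $\rho_j\ge\sigma$.

Let $t_i\to\infty$ and $|t_i'-t_i|\le1$. If $j_i\to\infty$ fast enough, the portions of $K^{j_i}$ of duration $i$ starting from $K^{j_i}_{t_i'}$ form a stalling sequence with scale $1$ and limit $\Phi$. By Corollary~\ref{bubbles}, $P=\{p_1,\dots,p_N\}$ with $N\ge2$. Arguing by contradiction, the corollary also gives the following for each $\delta>0$. If $t$ is large, $j\ge j(t)$ and $|t'-t|\le1$, then the balls $B_{\rho_j(t')-\delta}(p_i)$ are disjoint and contained in $K^j_{t'}$. Moreover, each point of $\partial B_{\rho_j(t')}(p_i)$ lies within $\delta$ of the complement of $K^j_{t'}$. Here $\rho_j(t')$ is the value at the state $K^j_{t'}$.

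Let $\rho_*(t)$ be the lower limit of $\rho_j(t')$ as $j\to\infty$ and $t'\to t$. The same statements then hold for $U_t$ with radius $\rho_*(t)$. Lemma~\ref{critical} gives $\rin(t)\le\rho_*(t)$, so $|\rin(t)-\rho_*(t)|\le\delta$. Since $\partial U_t\subset M_t$, this proves (b).

In case (b), $|U_t|\le V$ gives $N\limsup\rin^{n+1}\le R_0^{n+1}$. In case (a), $\rin\to R_0$. So the alternatives are exclusive, and \eqref{criterion} characterizes (a). Finally, each limiting centre $p$ satisfies
\begin{equation}\label{centre}
|p-q|\le\Phi(q)\le c_q(K_0)\le\max_{K_0}|x-q|\qquad\text{for all }q .
\end{equation}
Letting $q$ tend to infinity in each direction shows that $p$ lies in the convex hull of $K_0$.
\end{proof}

\begin{cor}
If $c(K_0)<R_0/3$, then every weak solution starting from $K_0$ satisfies {\rm(a)}.
\end{cor}

\begin{proof}
By Lemma~\ref{static}(iv), $\rin\ge R_0-2c(K_0)>c(K_0)$. By \eqref{centre}, any two limiting centres are at distance at most $2c(K_0)$. This excludes (b) and (c).
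\end{proof}

\subsection{Stability in $C^0$}

\begin{proof}[Proof of Theorem~\ref{stability}]
Consider a volume-preserving flow satisfying \eqref{annulus}. Its states lie between concentric ball solutions $r_\pm$ with $r_\pm(0)=R_0\pm\delta$. We have $r_+\ge R_0$ at all states and $r_-\le R_0$ at the states $K_t$. By \eqref{fdiff},
\begin{equation}\label{sandwich}
r_+-r_-\le2\delta e^{Ct}
\end{equation}
as long as the right side is at most $R_0/2$.

We claim that for each $c_1>0$ there are $\delta_1>0$ and an integer $T_1$ such that $\delta\le\delta_1$ implies $c(K_{T_1})\le c_1$, for every step $\tau\in[0,1]$. If not, there are flows with $\delta_j\to0$ and $c(K^j_j)>c_1$. Apply the diagonal argument with $\ell_j=1$, taking $k_j\to\infty$ so slowly that $\delta_je^{2Ck_j}\to0$. By \eqref{sandwich} we obtain a stalling sequence whose initial states converge to $\overline B_{R_0}$ and whose initial critical radii converge to $R_0$. Corollary~\ref{bubbles} then places two disjoint balls of radius $R_0$ inside $\overline B_{R_0}$. This contradiction proves the claim.

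Take $c_1=c_*$. Proposition~\ref{decay} and the first part of the proof of Theorem~\ref{main} give (a) with uniform constants. For smaller $c_1$ we have $c_{p_\infty}(T_1)\le2c_1$. Lemma~\ref{static}(iv) and \eqref{sandwich} then give $|p_\infty|\le4c_1+2\delta e^{CT_1}$ for small $\delta$. Hence $|p_\infty|\to0$ as $\delta\to0$.
\end{proof}

\subsection{Arbitrary global terms}

\begin{proof}[Proof of Theorem~\ref{forcing}]
Let $\rho$ be the critical radius, and let $L=\sup_t\int_t^{t+1}\lambda_+^2$. Since $\rho f(\rho)\ge n\theta$,
\[
(\rho^2)'\le2\rho\lambda_+-2n\theta\le\frac{\lambda_+^2}{n\theta}\rho^2-n\theta .
\]
Integrating over $[t,t+1]$ and using $\rho(t+1)^2\ge0$ gives $\rho(t)^2\ge n\theta e^{-L/(n\theta)}$.

Let $\Phi(q)=\lim_{t\to\infty}c_q(K_t)$. If $\Phi(p_1)=0$ for some $p_1$, Lemmas~\ref{static}(iii) and~\ref{critical} give the conclusion with $N=1$. Otherwise, for any $t_j\to\infty$, the flows on $[t_j,t_j+j]$ form a stalling sequence with scale $1$. Corollary~\ref{bubbles} then gives the conclusion with $N\ge2$.
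\end{proof}

\begin{rem}
Global embedded classical solutions of volume-preserving mean curvature flow satisfy the hypotheses of Theorem~\ref{forcing}. They are bounded by Corollary~\ref{monotone}. Minkowski's identity then gives $|\lambda|\le C(1+\|H-\lambda\|_{L^2(M_t)})$, and area dissipation gives $\int_0^\infty\|H-\lambda\|^2_{L^2(M_t)}\,dt<\infty$. Such solutions therefore never collapse. In case (a) they converge smoothly, by \cite[Theorem~1.1]{CRS}.
\end{rem}

\end{document}
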